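# Irreducible completion of the integrable coupling systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A completion of an integrable coupling is an integrable deformation which is no longer triangular. We show that the completions obtained by adding a nonlinear term to the diagonal blocks of the spectral matrix become triangular again after one quadrature or a point transformation. We then construct completions which provably have no closed subsystem, even after finitely many nonlocal variables are adjoined. The construction covers the Kaup–Newell (KN) coupling, the Ablowitz–Kaup–Newell–Segur (AKNS) couplings of every order over every simple Lie algebra, and potential forms of the Wadati–Konno–Ichikawa (WKI) and Volterra couplings. The KN and AKNS completions are bi-Hamiltonian. The super Dirac and super NLS-mKdV couplings receive completions with irreducible bosonic part.

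## 1 Introduction

Soliton equations arise from a Lax pair $U,V$ through the continuous or discrete zero curvature equation
$$U_t-V_x+[U,V]=0,\qquad U_t+UV-(EV)U=0,\tag{1}$$
where $E$ is the shift. A hierarchy $u_{t_m}=K_m(u)$ has the integrable coupling [1, 2]
$$u_{t_m}=K_m(u),\qquad v_{t_m}=K_m'(u)[v]+kK_m(u),\tag{2}$$
with an arbitrary constant $k$. Its spectral matrix is $U_0+zU_1$, or in block form
$$\begin{bmatrix}U_0&U_1\\ z^2U_1&U_0\end{bmatrix},\tag{3}$$
with $z^2=0$. Taking $z^N=0$ instead gives the coupling of order $N-1$.

In (2) the field $v$ does not act on $u$. Shen, Li, Jin and Ma [3] introduced *completions*: integrable systems with a parameter $\varepsilon$ which equal (2) at $\varepsilon=0$ and are otherwise not triangular. Yao, Li and Shen [4] extended this procedure from the AKNS coupling to the KN, WKI, vector AKNS, Volterra, super Dirac and super NLS-mKdV couplings. The Guo hierarchy was treated later in [5].

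The systems of [3, 4], however, still contain the original hierarchy. In their continuous and super examples, the diagonal blocks of $U$ and $V$ receive terms $h\sigma$ and $\delta_m\sigma$, where $\sigma$ is the constant matrix in the leading term and $h_{t_m}=\delta_{m,x}$. Define $\theta$ by $\theta_x=h$ and $\theta_{t_m}=\delta_m$. The gauge transformation $e^{-\theta\sigma}$, of the kind used by Kundu [6], removes both terms and carries the stationary equation and its normalized solution to the unperturbed ones. For $\sigma=\operatorname{diag}(1,-1)$, the fields $e^{-2\theta}p$ and $e^{2\theta}q$ therefore satisfy $u_{t_m}=K_m(u)$. In the Volterra example, $h$ enters the spectral matrix only through $u+h$, which can be taken as a new potential. For related observations on other enlarged systems, see [7, 8].

We therefore need an invariant notion. Let $\mathcal K$ be the field generated over $\mathbb C$ by the potentials, their $x$-derivatives or shifts, and any square root occurring in the equations. The flows, and $\partial_x$ in the continuous case, are derivations of $\mathcal K$. Following the idea of [9], a *covering* is a field $\mathcal E\supset\mathcal K$ of finite transcendence degree, together with extensions of these derivations. It may contain potentials of conservation laws, their exponentials, and eigenfunctions.

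**Definition.** A hierarchy is *reducible* if some covering has a subfield $\mathcal E_0\supset\mathbb C$ which is stable under the derivations and satisfies
$$\operatorname{trdeg}(\mathcal E_0/\mathbb C)=\operatorname{trdeg}(\mathcal E/\mathcal E_0)=\infty .$$
Otherwise it is *irreducible*. For a single equation, only $\partial_x$ and $\partial_t$ are used.

A closed evolutionary subsystem with fewer components generates such a subfield. Thus (2) and the completions of [3, 4] are reducible. By contrast, no point, Miura, gauge or Bäcklund transformation defined in a covering can make an irreducible hierarchy triangular.

Our method is to let $z^2$ in (3) be $\varepsilon$ times a nonzero power of the spectral parameter. A constant $z^2=\varepsilon$ would only give two independent equations for $u\pm\sqrt\varepsilon\,v$.

**Theorem.**

1. *The following couplings have completions consisting of commuting local flows with Lax pairs: the KN coupling; the AKNS couplings of every order, for every complex simple Lie algebra and every semisimple $\sigma\ne0$; potential forms of the WKI and Volterra couplings; and the super Dirac and super NLS-mKdV couplings.*
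2. *The KN and AKNS completions are bi-Hamiltonian.*
3. *For every $\varepsilon\neq0$ these hierarchies are irreducible. In the super cases this refers to the bosonic part.*
4. *For the $\mathfrak{sl}_2$ AKNS completion of any order with $\varepsilon k\ne0$, each single equation with $m\geq1$ is irreducible.*

The normalization in [3] is $k=1$, so part 4 applies to it.

Several ingredients are known. For fixed $\varepsilon\ne0$, our Lax operators are, up to gauge and reciprocal transformations, the polynomial bundles of Flaschka, Newell and Ratiu [10] and of Gerdjikov and Ivanov [11] (see also [12]), or the Toda operator [13]. The Poisson pencils are of the type found in [14]. For KdV, coupled and triangular hierarchies were recently derived from one family of Poisson operators [15]. The contribution of this paper is the degeneration of these bundles to the couplings and the proof of irreducibility.

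Parts 1 and 2 are proved in Sections 2–4, and parts 3 and 4 in Section 5.

## 2 Completion of the continuous integrable couplings

We use three standard tools.

*Flows* [10]. Suppose a loop algebra is a direct sum of two subalgebras, with projections $(\cdot)_\pm$. For a scalar polynomial $f$, put $V(f)=(fW)_+$ and
$$D_fW=[V(f),W]=-[(fW)_-,W].\tag{4}$$
Then $D_fV(g)=[V(f),V(g)]+[V(f),(gW)_-]_+$ and $D_gV(f)=[V(f),(gW)_-]_+$. With the Jacobi identity this gives
$$D_fV(g)-D_gV(f)=[V(f),V(g)],\qquad [D_f,D_g]=0.\tag{5}$$

*Gradients.* If $W=T\sigma T^{-1}$ solves $W_x=[U,W]$, then $\Lambda=T^{-1}UT-T^{-1}T_x$ commutes with $\sigma$. Moreover $\delta\Lambda=T^{-1}\delta U\,T+[\Lambda,T^{-1}\delta T]-(T^{-1}\delta T)_x$. Hence, for an invariant form $\langle\,,\rangle$,
$$\delta\int\langle\sigma,\Lambda\rangle\,dx=\int\langle W,\delta U\rangle\,dx.\tag{6}$$
Taking $\delta U=V_x-[U,V]$ shows that all coefficients of $\int\langle\sigma,\Lambda\rangle dx$ are conserved by every flow.

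*Hamiltonian operators.* On a Lie algebra with a nondegenerate invariant form, the current algebra operator $X\mapsto X_x-[U,X]$ is Hamiltonian. Let $P$ be Hamiltonian, and let $\theta$ be finitely many constraints for which $C=\theta'P\theta'^*$ is an invertible matrix pseudodifferential operator. Then $P-P\theta'^*C^{-1}\theta'P$ induces a Hamiltonian operator on $\theta=0$ [16, Theorem 2.2]. This Dirac reduction sends a covector to $PX$, where $X$ is an extension for which $PX$ is tangent to the constraints. The choice of $X$ fixes the constants of integration.

In the $2\times2$ examples we write
$$\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad Q_0=\begin{bmatrix}0&p\\q&0\end{bmatrix},\quad Q_1=\begin{bmatrix}0&r\\s&0\end{bmatrix},\quad \chi=ps+qr,\quad\kappa=\sqrt\varepsilon,$$
and $X^o$ denotes the off-diagonal part of $X$.

### 2.1 Completion of the KN integrable couplings

#### 2.1.1 The complete system

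Consider the spectral problem $\phi_x=U\phi$ with
$$U=\mu^2\rho\,\sigma+\mu(Q_0+zQ_1),\qquad z=\kappa\mu,\quad \rho=\sqrt{1-\varepsilon rs}.\tag{7}$$
Its block form (3) is the spectral matrix of the KN coupling when $\varepsilon=0$.

To generate the flows, take a traceless series $\hat W=\sum_{d\ge0}\hat W_d\mu^{-d}$ with $\hat W^2=I$. Its off-diagonal coefficients are independent variables, and we put $\rho=(\hat W_0)_{11}$. Apply (4) with the projection onto *strictly positive* powers of $\mu$. This gives commuting derivations $\hat D_f$ and matrices $V(f)=\mu V_1(f)+\mu^2V_2(f)+\cdots$.

Call a linear function $\xi(f)$ *closed* if $\hat D_f\xi(g)=\hat D_g\xi(f)$. By (5), $V_1$ is closed. Hence so are
$$\xi_1(f)=V_1(f)_{11},\qquad \xi_2(f)=\text{the coefficient of }\mu^2\text{ in }f,$$
and $\det(\xi_i(\mu^j))_{i,j=1,2}=\rho\ne0$.

Extend $\hat D$, $V$ and $\xi_i$ linearly to polynomials $F=f+\alpha\mu+\beta\mu^2$, where $\alpha,\beta$ are functions. Suppose that $F$ and $F'$ both have constant values of $\xi_1,\xi_2$. Then $\hat D_FF'-\hat D_{F'}F$ is a combination of $\mu$ and $\mu^2$ which, by closedness, is annihilated by $\xi_1$ and $\xi_2$. It therefore vanishes, and (5) holds for $F,F'$. So the derivations
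$$\begin{aligned}\partial_x&=\hat D_F, &f&=0,&(\xi_1,\xi_2)(F)&=(0,1),\\ \partial_{t_m}&=\hat D_F,& f&=f_m=\mu^{2m}(1+kz),&(\xi_1,\xi_2)(F)&=(0,0),\qquad m\ge2,\end{aligned}\tag{8}$$
commute, and their matrices $U$ and $V$ satisfy (1). The matrix $U$ has the form (7), which defines $Q_0$ and $Q_1$.

Write $U=\mu Q+\mu^2S$. The equation $\hat W_x=[U,\hat W]$ reads
$$[S,\hat W_{d+2}]=\hat W_{d,x}-[Q,\hat W_{d+1}],\qquad d\geq-1,\quad \hat W_{-1}=0.\tag{9}$$
Together with $\hat W_0=S$ and $\hat W^2=I$, it expresses $\hat W_0,\dots,\hat W_{2n+1}$ through the derivatives of $p,q,r,s$ of order at most $n$. Both sets contain $4(n+1)$ variables. Hence these derivatives are algebraically independent, and $\mathcal K$ is the field generated by the coefficients of $\hat W$. The coefficients of $\mu$ and $\mu^2$ in (1) give the complete system
$$(Q_0,Q_1)_{t_m}=\bar K_m=\big(V_{1,x},\ \kappa^{-1}V^o_{2,x}\big).\tag{10}$$

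We now check the limit. Modulo $\kappa^2$, (7) is the KN matrix with potential $Q_0+zQ_1$. Let $W$ be the usual KN series, whose even coefficients are diagonal and whose odd coefficients are off-diagonal. Substituting $Q_0+zQ_1$ into $W$ solves (9) modulo $\kappa^2$, and so gives $\hat W$. The same substitution in the KN time matrix $(1+kz)(\mu^{2m}W)_{>0}$ gives $(f_m\hat W)_{>0}$ plus a multiple of $\kappa\mu\sigma$. Its coefficient of $\mu$ is off-diagonal, so it equals $V$ modulo $\kappa^2$. Thus (10) becomes (2) at $\kappa=0$.

Finally, $U$ and $f_m$ are invariant under $(\mu,\kappa)\to(-\mu,-\kappa)$ combined with conjugation by $\sigma$. So (10) depends on $\kappa$ only through $\varepsilon$.

For $m=2$ and $k=0$, put $\psi=pq-\frac34\varepsilon\chi^2$. From (9),
$$\hat W_1=Q_0-\tfrac\kappa2\chi S,\qquad V_2=\hat W_2=\tfrac12(SS_x-\kappa\chi Q_0-\psi S),\qquad [S,V_1]=\hat W_{1,x}-[Q_0,\hat W_2].$$
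The first nonlinear system is therefore
$$\begin{aligned}
2p_t&=\Big(\rho^{-1}\big[p_x-\tfrac\varepsilon2\big(rsp_x+2psr_x+(qr^2)_x\big)\big]-\psi p\Big)_x,\\
2q_t&=\Big(-\rho^{-1}\big[q_x-\tfrac\varepsilon2\big(rsq_x+2qrs_x+(ps^2)_x\big)\big]-\psi q\Big)_x,\\
2r_t&=(\rho r_x-r\rho_x-\chi p-\psi r)_x,\\
2s_t&=(s\rho_x-\rho s_x-\chi q-\psi s)_x.
\end{aligned}$$

#### 2.1.2 Hamiltonian structure of the complete system

Regard $(Q,S)$ first as a free pair in $\mathfrak{sl}_2$, with covectors $X=(X_1,X_2)$ and the trace pairing. Put
$$P_0X=(X_{2,x},\ X_{1,x}-[Q,X_2]),\qquad P_1X=([Q,X_1]+[S,X_2],\ [S,X_1]).$$
For $\nu\neq0$, $P_0-\nu P_1$ is the current algebra operator of $\mathfrak{sl}_2[\mu]/(\mu^2-\nu)$. Here the field is $\mu Q+\nu S$, the covector is $\nu X_1+\mu X_2$, and the form is $\nu^{-1}$ times the coefficient of $\mu$ in the trace. So $P_0-\nu P_1$ is a Hamiltonian pencil.

The constraints of (7) are $\theta_1=Q_{11}$ and $\theta_2=\frac14\operatorname{tr}S^2-\frac12$. For every $\nu$,
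$$C=\frac12\begin{bmatrix}0&\partial\rho\\ \rho\partial&0\end{bmatrix}.$$
Since $C$ is off-diagonal and $\theta_2$ is a Casimir of $P_1$, the Dirac reduction is affine in $\nu$. We denote it by $\kappa^{-1}(J-\nu M)$. Thus $J$ and $M$ are compatible Hamiltonian operators.

Let $G=(G_0,G_1)$ be an off-diagonal covector dual to $(Q_0,Q_1)$. The extension of $\kappa G$ with tangent image is $X=(\kappa G_0+a\sigma,\ G_1+\nu\kappa bS)$, where
$$a=\partial^{-1}\Big([Q_0,G_1]_{11}-\frac{\varepsilon}{2\rho}\operatorname{tr}(Q_1G_{0,x})\Big),\qquad b=\rho^{-1}\partial^{-1}\big([Q_0,G_0]+[Q_1,G_1]\big)_{11}.$$
Substitution gives two operators which are regular at $\varepsilon=0$:
$$JG=(G_{1,x},G_{0,x}),\qquad MG=\big([\sigma,\rho G_1-aQ_0]-\varepsilon(bQ_1)_x,\ \ [\sigma,\rho G_0-aQ_1-\rho bQ_0]\big).$$

Let $\kappa\mathcal H_m$ be the coefficient of $\mu^3$ in $f_m\int\operatorname{tr}(\sigma\Lambda)dx$, and write $f_m\hat W=\sum\Gamma_j\mu^j$. Then $V_2=\Gamma_2$ and $V_1=\Gamma_1+\alpha_mS$, where $\alpha_m$ is the function $\alpha$ in (8). By (6),
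$$\kappa\,\delta\mathcal H_m=\int\operatorname{tr}(\Gamma_2\,\delta Q+\Gamma_1\,\delta S)\,dx.$$
Since $\operatorname{tr}(S\,\delta S)=0$, the gradient of $\mathcal H_m$ is $(\kappa^{-1}V_2^o,V_1)$, and $J$ maps it to $\bar K_m$.

Equation (9) says that $P_1(\Gamma_0,\Gamma_{-1})=P_0(\Gamma_2,\Gamma_1)$. Hence $P_0-\nu P_1$ maps the extension $\big(\Gamma_0,\ \Gamma_{-1}+(\alpha_{m+1}-\nu\alpha_m)S\big)$ of $\kappa\,\delta\mathcal H_{m+1}$ to the tangent vector $\bar K_{m+1}-\nu\bar K_m$. We obtain the bi-Hamiltonian structure
$$\bar K_m=J\frac{\delta\mathcal H_m}{\delta u}=M\frac{\delta\mathcal H_{m+1}}{\delta u},\qquad u=(Q_0,Q_1),\quad m\ge2.$$
The $\mathcal H_m$ are in involution because every flow conserves them.

### 2.2 Completion of the WKI integrable couplings

Introduce potentials by $r=\tilde r_x$ and $s=\tilde s_x$, that is, $Q_1=\tilde Q_x$. Consider
$$U=\lambda\big((1+h)\sigma+Q_0+zQ_1\big),\qquad \lambda=\mu^2,\quad z=\kappa/\mu,\quad h=\tfrac\varepsilon2(\tilde rs-\tilde sr).\tag{11}$$

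We keep $\hat W$, $\hat D_f$ and $\xi_1$, and adjoin an off-diagonal matrix $A=\kappa\tilde Q$ with $\hat D_fA=V_1(f)^o$. The derivations still commute, since $V_1$ is closed. Replace $\xi_2$ by
$$\xi_2(f)=\big(V_2(f)-\tfrac12[A,V_1(f)]\big)_{11}.$$
This is closed, because (5) gives $\hat D_fV_2(g)-\hat D_gV_2(f)=[V_1(f),V_1(g)]$. Also $\det(\xi_i(\mu^j))=\rho^2$ at $A=0$, where again $\rho=(\hat W_0)_{11}$.

So (8) again defines commuting flows, now with the spectral matrix (11). The recursion (9) starts from
$$\hat W_0=\frac{(1+h)\sigma+Q_0}{\sqrt{(1+h)^2+pq}}.$$
The count of variables is as before, with $\tilde r,\tilde s$ added on both sides. The complete system is
$$Q_{0,t_m}=V^o_{2,x},\qquad \tilde Q_{t_m}=\kappa^{-1}V_1,\qquad m\ge2.\tag{12}$$

The time matrix of the WKI hierarchy is $((\lambda^m+\beta\lambda)W)_{>0}$, with $\beta$ chosen so that the coefficient of $\lambda$ is off-diagonal. Substitute $Q_0+zQ_1$ into it, multiply by $1+kz$, and work modulo $\kappa^2$. Positive powers of $\lambda$, multiplied by $1$ or $z$, are exactly the positive powers of $\mu$. The term $\beta\lambda$ becomes a combination of $\mu$ and $\mu^2$. As $[A,V_1]=O(\kappa^2)$, the off-diagonality condition becomes $\xi_1=\xi_2=0$.

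Hence at $\kappa=0$ the system (12) is the potential form of the WKI coupling (2). The symmetry $(\mu,\kappa)\to(-\mu,-\kappa)$ shows that (12) depends only on $\varepsilon$.

### 2.3 Completion of the vector AKNS integrable couplings of any order

Let $\mathfrak g$ be simple and $\sigma\neq0$ semisimple. Put $\mathfrak k=\ker\operatorname{ad}\sigma$ and $\mathfrak m=\operatorname{im}\operatorname{ad}\sigma$. The vector AKNS case is $\mathfrak g=\mathfrak{sl}_{n+1}$, with $\sigma$ the traceless part of $\operatorname{diag}(1,-I_n)$. Fix $N\ge2$ and impose
$$z^N=\varepsilon\lambda .$$
The monomials $e_{Nm+j}=\lambda^mz^j$, $0\le j<N$, form a basis, and $e_de_{d'}$ equals $e_{d+d'}$ or $\varepsilon e_{d+d'}$. So the conditions $d\ge0$ and $d<0$ define complementary subalgebras for every $\varepsilon$. Put
$$W=e^{\operatorname{ad}\tau}\sigma=\sigma+\sum_{d\ge1}W_de_{-d},\qquad\tau=\sum_{d\ge1}\tau_de_{-d},\quad\tau_d\in\mathfrak m.\tag{13}$$
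The $\mathfrak m$-part $w_d$ of $W_d$ is $[\tau_d,\sigma]$ plus a polynomial in $\varepsilon$ and the earlier $\tau_j$. Thus the $w_d$, like the $\tau_d$, are free coordinates.

For any series $B$ of negative degree, $DW=[B,W]$ defines a derivation. Indeed, with $T=e^\tau$ it means $(T^{-1}DT)_{\mathfrak m}=(T^{-1}BT)_{\mathfrak m}$, which determines $D\tau_d$ recursively. Hence (4) applies. Set
$$\partial_x=D_\lambda,\qquad\partial_{t_m}=D_{\lambda^m(1+kz)}.\tag{14}$$
The spectral matrix is
$$U=(\lambda W)_+=\lambda\sigma+\sum_{j<N}z^jQ_j+h,\qquad Q_j=w_{N-j},\quad h=\sum_{d\le N}z^{N-d}(W_d)_{\mathfrak k}.$$
By (4), $w_{d,x}=[\sigma,w_{d+N}]$ plus a polynomial in $\varepsilon,w_1,\dots,w_{d+N-1}$. So the derivatives of $Q_0,\dots,Q_{N-1}$ are free coordinates too. The flows (14) are commuting evolution equations, polynomial in these coordinates and in $\varepsilon$.

At $\varepsilon=0$ we have $h=0$, and the construction is that of the ordinary AKNS hierarchy with coefficients in $\mathbb C[z]/(z^N)$. It gives the coupling
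$$Q_{t_m}=(1+kz)K_m(Q)\pmod{z^N},\qquad Q=\sum_j z^jQ_j.$$

For the Hamiltonian structure, regard $u=U-\lambda\sigma$ first as a free $\mathfrak g$-valued polynomial of degree $<N$ in $z$. Pair two such polynomials by the coefficient of $z^{N-1}$ in $\langle\,,\rangle$. For each value of $\lambda$, the current algebra operator of $\mathfrak g[z]/(z^N-\varepsilon\lambda)$ has the form
$$X_x-[U,X]=(P_0-\lambda P_1)X.$$
We reduce this pencil by the constraints $\theta=u_{\mathfrak k}-h$.

The operator $C$ has order one. At $u=0$, and also at $\varepsilon=0$, its leading coefficient is the nondegenerate Gram matrix of $\mathfrak k[z]/(z^N)$. So $C$ is invertible over the rational functions. On the constraints, $P_1X=[\lambda W,\lambda^{-1}X]_+$. This is the variation of $U$ under the derivation $DW=[W,\lambda^{-1}X]$, and is therefore tangent. Thus $P_1$ does not enter the Dirac correction, and the reduced pencil is $M-\lambda J$, with $J$ the restriction of $P_1$.

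Write $(1+kz)W=\sum X_m\lambda^{-m}$ with $\deg_zX_m<N$. The stationary equation gives $P_0X_m=P_1X_{m+1}$, and then (1) gives $u_{t_m}=P_0X_m$. By (6), $X_m$ extends the gradient of the coefficient $\mathcal H_m$ of $\lambda^{-m}z^{N-1}$ in $(1+kz)\int\langle\sigma,\Lambda\rangle dx$. Hence
$$Q_{t_m}=M\frac{\delta\mathcal H_m}{\delta Q}=J\frac{\delta\mathcal H_{m+1}}{\delta Q}.$$

For $N=2$ and $k=0$ the flows are
$$Q_{1,t_m}=[\sigma,W_{2m+1}],\qquad Q_{0,t_m}=[\sigma,W_{2m+2}]+\varepsilon[Q_1,W_{2m+1}]_{\mathfrak m}.\tag{15}$$
For $\mathfrak{sl}_2$ we have $h=-\frac\varepsilon2rs\,\sigma$. The second-order flow with $f=\lambda^2+c\lambda z$, where $c$ is a constant, is
$$\begin{aligned}
p_t&=\tfrac12p_{xx}-p^2q-\varepsilon\big(psr_x+\tfrac12(qr^2)_x\big)-\tfrac{\varepsilon^2}4r^2s(3ps+2qr)+c\varepsilon\big(\tfrac12r_{xx}+\tfrac\varepsilon2rsr_x-p\chi\big),\\
q_t&=-\tfrac12q_{xx}+pq^2-\varepsilon\big(qrs_x+\tfrac12(ps^2)_x\big)+\tfrac{\varepsilon^2}4rs^2(3qr+2ps)+c\varepsilon\big(-\tfrac12s_{xx}+\tfrac\varepsilon2rss_x+q\chi\big),\\
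r_t&=\tfrac12r_{xx}-p^2s-2pqr+\tfrac\varepsilon2r^2s_x-\tfrac{\varepsilon^2}4r^3s^2+c(p_x-\varepsilon r\chi),\\
s_t&=-\tfrac12s_{xx}+q^2r+2pqs+\tfrac\varepsilon2s^2r_x+\tfrac{\varepsilon^2}4r^2s^3+c(q_x+\varepsilon s\chi).
\end{aligned}\tag{16}$$

## 3 Completion of the discrete integrable couplings

### 3.1 Completion of the Volterra integrable couplings

Let $\lambda=\mu^2$ and $z=\kappa/\mu$. We write the second field of the Volterra coupling in the potential form $r=u(1+E^{-1})v$, and consider
$$E\phi=U\phi,\qquad U=\begin{bmatrix}\mu-\kappa v&u\\1&0\end{bmatrix}\ \sim\ \mu\begin{bmatrix}1-zv&u\\ \lambda^{-1}&0\end{bmatrix},$$
where $\sim$ is conjugation by $\operatorname{diag}(1,\mu)$. For $W=\begin{bmatrix}a&b\\c&-a\end{bmatrix}=\sigma+O(\mu^{-1})$, the equations $(EW)U=UW$ and $W^2=I$ are equivalent to
$$b=uEc,\qquad \mu(1-zv)Ec=(1+E)a,\qquad a^2+bc=1.\tag{17}$$
The remaining entry of $(EW)U=UW$ follows by applying $E-1$ to the last equation. The relations (17) determine the coefficients $a_d,b_d,c_d$ of $\mu^{-d}$, beginning with
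$$a_1=0,\quad b_1=2u,\quad c_1=2,\quad a_2=-2u,\quad b_2=2\kappa uv,\quad c_2=2\kappa E^{-1}v.$$

Let $\operatorname{res}$ denote the coefficient of $\mu^{-1}$. For $m\ge1$ take
$$f=\tfrac12\mu^{2m}(1+kz),\qquad V=(fW)_++\operatorname{diag}(0,\operatorname{res}fc),$$
where $(\cdot)_+$ is the polynomial part. Then (1) gives
$$u_{t_m}=u(E-1)\operatorname{res}(fc),\qquad v_{t_m}=\kappa^{-1}(E-1)\operatorname{res}(fa).\tag{18}$$
These are combinations of Toda flows, and hence commute [13]. They depend only on $\varepsilon$, because (17) is invariant under a change of sign of $\mu,\kappa,b,c$.

Let $a^0[u]$ be the series $a$ at $\kappa=0$. It is even in $\mu$. Replacing $c$ by $(1-zE^{-1}v)c$ in (17) shows that
$$a=a^0\Big[\frac{u}{(1-zv)(1-zE^{-1}v)}\Big]=a^0[u+zr]+O(\kappa^2).$$
Put $\gamma_m=\frac12\operatorname{res}(\mu^{2m-1}a^0)$. At $\varepsilon=0$, (18) becomes
$$u_{t_m}=K_m(u)=u(E-E^{-1})\gamma_m,\qquad v_{t_m}=(E-1)(\gamma_m'[r]+k\gamma_m).$$
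The first equation is the Volterra hierarchy. Together they give $r_{t_m}=K_m'[r]+kK_m$, as required. For $m=1$ and $k=0$ the complete system is
$$u_t=u(E^{-1}-E)u+\varepsilon u(1-E^{-1})v^2,\qquad v_t=(1-E)\big(u(1+E^{-1})v\big).$$

Two further facts will be needed in Section 5.

First, $W_t=[V,W]$. The traceless matrix $Z=W_t-[V,W]$ satisfies $(EZ)U=UZ$ and $ZW+WZ=0$. If $Z\neq0$, the first relation gives $\deg Z_{12}=\deg Z_{21}<\deg Z_{11}$. The second gives $\deg Z_{11}<\deg Z_{21}$, a contradiction.

Second, for $\kappa\ne0$ the functions $b_1,b_2,c_2,b_3,c_3,\dots$ generate $\mathcal K$ freely. Put $y_{2j}=E^ju$ and $y_{2j+1}=E^jv$. By (17),
$$b_{d+1}=\kappa vb_d+u(1+E)a_d,\qquad c_{d+1}=\kappa(E^{-1}v)c_d+(1+E^{-1})a_d.$$
For $d\geq3$, $a_d=-b_{d-1}-uc_{d-1}$ plus terms with indices at most $d-2$. By induction, for $d\ge2$, $b_d$ has degree exactly one in $y_{d-1}$, and $c_d$ has degree exactly one in $y_{1-d}$. Their other variables $y_j$ have $|j|\le d-2$. The change of variables is therefore triangular and birational.

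## 4 Completion of the super integrable couplings

The construction of (14) and of its limit uses only the Jacobi identity and the invertibility of $\operatorname{ad}\sigma$ on $\mathfrak m$. It therefore applies to $\mathfrak{osp}(1|2)$ with anticommuting odd coordinates. Take $N=2$, so that
$$U=\lambda\sigma+Q_0+zQ_1+h,\qquad z^2=\varepsilon\lambda .$$
In both examples $\mathfrak k=\mathbb C\sigma$. The coefficient of $\lambda^{-1}$ in $\operatorname{str}W^2=\operatorname{str}\sigma^2$ gives
$$h=-\varepsilon\,\frac{\operatorname{str}Q_1^2}{2\operatorname{str}\sigma^2}\,\sigma.$$
Below, $Q_0$ is obtained from $Q_1$ by replacing $(r,s,\xi,\eta)$ with $(p,q,\alpha,\beta)$. The Greek potentials are odd.

### 4.1 Completion of super Dirac integrable couplings

Here
$$\sigma=\begin{bmatrix}0&1&0\\-1&0&0\\0&0&0\end{bmatrix},\qquad Q_1=\begin{bmatrix}r&s&\xi\\s&-r&\eta\\ \eta&-\xi&0\end{bmatrix},\qquad h=\tfrac\varepsilon2(r^2+s^2+2\xi\eta)\,\sigma.$$

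### 4.2 Completion of super NLS-mKdV integrable couplings

Here
$$\sigma=\begin{bmatrix}1&0&0\\0&-1&0\\0&0&0\end{bmatrix},\qquad Q_1=\begin{bmatrix}0&r+s&\xi\\s-r&0&\eta\\ \eta&-\xi&0\end{bmatrix},\qquad h=\tfrac\varepsilon2(r^2-s^2-2\xi\eta)\,\sigma.$$

In both cases the complete system is (14), which for $k=0$ is (15). Setting the odd fields to zero gives a hierarchy of Section 2.3 with $\mathfrak g=\mathfrak{sl}_2$.

## 5 Irreducibility of the complete systems

Let $W$ be the series (13) with $e_d=\mu^d$, and let $\mathcal F$ be the field of rational functions of its coordinates. Let $D_f$ be the flows (4), with $(\cdot)_+$ the polynomial part. Fix a field $\mathcal E\supset\mathcal F$ of finite transcendence degree and a primitive $N$-th root of unity $\zeta$.

**Lemma.** *Let $P$ be a polynomial function on $\mathfrak g^N$ with coefficients in $\mathcal E[\mu]$, and suppose that $P(W(\mu),W(\zeta\mu),\dots,W(\zeta^{N-1}\mu))=0$. Then $P$ vanishes on $O^N$, where $O$ is the adjoint orbit of $\sigma$. If $P$ is linear, then $P=0$.*

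*Proof.* Expand $P$ in a basis of $\mathcal E$ over $\mathcal F$ and clear denominators. We may then assume that its coefficients are polynomials in $\mu,\tau_1,\dots,\tau_n$. Give $\tau_1,\dots,\tau_n$ arbitrary complex values, and let $\tau=\sum_{d\le n}\tau_d\mu^{-d}$.

For every $B\in\mu^{-n-1}\mathfrak g[\mu^{-1}]$, the series $e^{\operatorname{ad}B}e^{\operatorname{ad}\tau}\sigma$ has the form (13) with the same first $n$ coordinates. So it satisfies the relation, and it converges for $\mu\ne0$. For fixed $\mu\neq0$, the $N$ values $B(\zeta^j\mu)$ can be prescribed freely by interpolation. Hence $P$ vanishes on an open subset of the connected manifold $O^N$, and so on all of it.

The differences of points of $O$ span a nonzero ideal, which is $\mathfrak g$. This proves the last assertion. ∎

We now pass to differentials. Let $\Omega$ be the space of Kähler differentials of $\mathcal E/\mathbb C$. For a subfield $\mathcal E_0$, let $\Omega_0$ be the $\mathcal E$-span of $d\mathcal E_0$. In characteristic zero,
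$$\dim\Omega_0=\operatorname{trdeg}(\mathcal E_0/\mathbb C),\qquad\dim\Omega/\Omega_0=\operatorname{trdeg}(\mathcal E/\mathcal E_0).$$
A derivation $\partial$ acts on $\Omega$ by $L_\partial(a\,db)=\partial a\,db+a\,d(\partial b)$. If $\partial$ preserves $\mathcal E_0$, then $L_\partial$ preserves $\Omega_0$.

For $X\in\mathcal P=\mathfrak g\otimes\mathcal E[\mu]$, put
$$\omega_X=\operatorname{res}\langle X,dW\rangle=\operatorname{res}\langle[W,X],dT\,T^{-1}\rangle .$$
These forms make up the span of $d\mathcal F$, which has finite codimension in $\Omega$. Since $dT\,T^{-1}=O(\mu^{-1})$, the form $\omega_X$ depends only on $[W,X]_+$. Its value on the derivation $DW=[B,W]$ is $\operatorname{res}\langle[W,X],B\rangle$. Therefore
$$\omega_X=0\iff[W,X]_+=0.\tag{19}$$

Suppose that $\partial$ extends $D_f$. We have $d(D_fW)=[(f\,dW)_+,W]+[(fW)_+,dW]$, so invariance of the form gives
$$\operatorname{res}\langle X,d(D_fW)\rangle=\operatorname{res}\big\langle f[W,X]_-+[X,(fW)_+],\,dW\big\rangle .$$
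Substituting $(fW)_+=fW-(fW)_-$, we obtain
$$L_\partial\,\omega_X=\omega_{X'},\qquad X'=-f[W,X]_++\partial X+[(fW)_-,X]_+ .\tag{20}$$
The last two terms have degree at most $\deg X$, however large $\deg f$ is.

### 5.1 Irreducibility of the hierarchies

**Proposition 1.** *Let $0\ne g\in\mathbb C[\mu]$. Let $\partial_0,\partial_1,\dots$ be derivations of $\mathcal E$ such that, on $\mathcal F$,*
$$\partial_m=D_{g\mu^{Nm}}+\sum_{j=0}^na_{mj}D_{\mu^j},\qquad a_{mj}\in\mathcal E,\tag{21}$$
*with $n$ independent of $m$. If a subfield $\mathcal E_0$ of infinite transcendence degree is stable under all $\partial_m$, then $\operatorname{trdeg}(\mathcal E/\mathcal E_0)<\infty$.*

*Proof.* Define
$$\mathcal S=\{X\in\mathcal P:\ \omega_X\in\Omega_0,\ \ \operatorname{res}\langle X,D_{\mu^j}W\rangle=0\text{ for }j\le n\}.$$
The map $\mathcal P/\mathcal S\to\Omega/\Omega_0$ has finite-dimensional kernel and cokernel. So it suffices to prove $\dim\mathcal P/\mathcal S<\infty$. Consider the $\mathcal E[\mu^N]$-module
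$$\mathcal V=\{Z\in\mathcal P:\ \mathcal E[\mu^N]Z\text{ has finite-dimensional image in }\mathcal P/\mathcal S\}.$$

*Step 1: $g[W,X]_+\in\mathcal V$ for every $X\in\mathcal S$.* In $L_{\partial_m}\omega_X$, the terms containing $da_{mj}$ vanish by the definition of $\mathcal S$. By (20), the form $L_{\partial_m}\omega_X\in\Omega_0$ differs from $-\omega_{\mu^{Nm}g[W,X]_+}$ by an element of a finite-dimensional space independent of $m$. This proves the claim.

Since $\dim\Omega_0=\infty$, some $X\in\mathcal S$ has $\omega_X\ne0$. By (19), $\mathcal V\ne0$.

*Step 2: $\mathcal V$ spans $\mathfrak G=\mathfrak g\otimes\mathcal E(\mu)$ over $\mathcal E(\mu^N)$.* Let $\mathcal L$ be its span. The form
$$(X,X')=\sum_{j=0}^{N-1}\langle X,X'\rangle(\zeta^j\mu)$$
on $\mathfrak G$ is invariant, nondegenerate and bilinear over $\mathcal E(\mu^N)$.

Take $Z\in\mathcal V$ and a polynomial $Z'\in\mathcal L^\perp$. By the definition of $\mathcal V$, there are $X_m\in\mathcal S$ such that $X_m-\mu^{Nm}Z$ has bounded degree. By Step 1, $(Z',g[W,X_m]_+)=0$. Hence $\mu^{Nm}(Z',g[W,Z])$ has bounded degree as $m\to\infty$, which forces
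$$(Z',g[W,Z])=(g[Z,Z'],W)=0.$$
The Lemma gives $[Z,Z']=0$. Thus $([\mathfrak G,\mathcal L],\mathcal L^\perp)=0$, that is, $[\mathfrak G,\mathcal L]\subset\mathcal L$. Now $[\mathfrak G,\mathcal L]$ is a nonzero ideal of the simple Lie algebra $\mathfrak G$ over $\mathcal E(\mu)$. Therefore $\mathcal L=\mathfrak G$.

*Step 3.* The module $\mathcal P$ is finitely generated over $\mathcal E[\mu^N]$. By Step 2, $\mathcal P/\mathcal V$ is a torsion module, and so is finite-dimensional. The submodule $\mathcal V$ is finitely generated too, so its image in $\mathcal P/\mathcal S$ is finite-dimensional. Hence $\dim\mathcal P/\mathcal S<\infty$. ∎

It remains to verify (21) in each example, for $\varepsilon\ne0$.

*AKNS and the bosonic parts of the super systems.* Take $\mu=z$ and $g=1+k\mu$. Then $\mathcal K=\mathcal F$ and $\varepsilon^m\partial_{t_m}=D_{g\mu^{Nm}}$.

*KN and WKI.* The matrix $G=\hat W_0+\sigma$ satisfies $\hat W_0G=G\sigma$. Put $W=G^{-1}\hat WG$. The change $\hat W\leftrightarrow(\hat W_0,W)$ is birational, so $\mathcal K$ has finite transcendence degree over $\mathcal F$. We have $\hat D_fW=[(fW)_++B,W]$ with $B$ independent of $\mu$. As the leading term of $W$ is constant, $[B,\sigma]=0$. So $\hat D_f$ differs from $D_f$ by a multiple of $D_1$. By (8), condition (21) holds with $N=n=2$ and $g=f_2$.

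*Volterra.* Adjoin to the covering an indeterminate $y$ annihilated by all flows, and replace $(b,c)$ by $(b/y,yc)$. The second fact of Section 3 embeds $\mathcal F$ in the enlarged covering, with finite transcendence degree. The first fact gives (21) with $N=2$, $n=0$ and $g=\frac12(\mu^2+k\kappa\mu)$.

This proves part 3 of the Theorem.

### 5.2 Irreducibility of single equations

**Proposition 2.** *Let $\mathfrak g=\mathfrak{sl}_2$, $\sigma=\operatorname{diag}(1,-1)$ and $N\ge2$. Let $f=\mu^\ell+c\mu^{\ell-1}+\cdots$ with $\ell\ge2$ and $c\ne0$. Then the equation defined by $\partial_x=D_{\mu^N}$ and $\partial_t=D_f$ is irreducible.*

*Proof.* Let $\mathcal E_0$ be stable and of infinite transcendence degree. Put
$$\mathcal M=\{[W,X]_+:X\in\mathcal P\},\qquad\mathcal N=\{[W,X]_+:\omega_X\in\Omega_0\}.$$
By (19), $\mathcal N\ne0$, and it suffices to prove $\dim\mathcal M/\mathcal N<\infty$.

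For $Y=[W,X]_+$, formula (20) and the Jacobi identity give $[W,X']_+=\partial Y-[(fW)_+,Y]$. So $\mathcal N$ is stable under
$$A=\tfrac12\big(\operatorname{ad}(\mu^NW)_+-\partial_x\big),\qquad B=\tfrac12\big(\operatorname{ad}(fW)_+-\partial_t\big).$$
These operators commute with $\operatorname{ad}W$. They therefore preserve the decomposition $Y=Y^0+Y^++Y^-$ into Laurent series on which $\operatorname{ad}W$ acts by $0,2,-2$. The leading coefficients of the components lie in the corresponding eigenlines of $\operatorname{ad}\sigma$.

Let $0\ne Y\in\mathcal M$. Since $\langle Y,W\rangle=-\langle[W,X]_-,W\rangle$, we have $\deg Y^0<0$. Moreover, $Y^+$ and $Y^-$ are both nonzero. Otherwise $[W,Y]$ would be nilpotent, so that $\langle W,Y\rangle^2=\langle W,W\rangle\langle Y,Y\rangle$. By the Lemma and homogeneity, this identity would hold with any element of $\mathfrak{sl}_2$ in place of $W$. Comparing the ranks of the two quadratic forms then gives $Y=0$.

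Write $O(j)$ for an operator which raises degrees by at most $j$. On the components $Y^\pm$,
$$A=\pm\mu^N+O(0),\qquad B=\pm f+O(0).$$
As $N,\ell\ge2$, on both components
$$A^2=\mu^{2N}+O(2N-2),\qquad B^{2N}-A^{2\ell}=2Nc\,\mu^{2N\ell-1}+O(2N\ell-2).$$
The integers $2N$ and $2N\ell-1$ are coprime. So for every large $e$, a suitably normalized product $C_e$ of these two operators equals $\mu^e+O(e-1)$ on both components.

The operator $C_{e+N}+AC_e$ raises $\deg Y^+$ by exactly $e+N$, and raises $\deg Y^-$ by less. Applying it repeatedly to a nonzero element of $\mathcal N$ gives an element whose leading coefficient lies in the $+2$ eigenline. The operator $C_{e+N}-AC_e$ does the same for the $-2$ eigenline. Applying the $C_e$ to these two elements, we find that the leading coefficients of $\mathcal N$ span $\mathfrak m\otimes\mathcal E$ in every large degree.

All leading coefficients of $\mathcal M$ lie in $\mathfrak m\otimes\mathcal E$, because $\deg Y^0<0$. Hence $\dim\mathcal M/\mathcal N<\infty$. ∎

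After rescaling $x$ and $t$, Proposition 2 applies to $f=\lambda^m(1+kz)$ whenever $\varepsilon k\ne0$ and $m\geq1$. This proves part 4 of the Theorem. It also applies to (16) whenever $c\varepsilon\ne0$. In particular, (16) with $c=\varepsilon$ is a single irreducible second-order system which reduces at $\varepsilon=0$ to the AKNS equations and their linearization.

## 6 Conclusion

A nonlinear diagonal perturbation of the kind used in [3, 4] hides the triangular structure of a coupling but does not remove it. Replacing $z^N=0$ by a relation involving the spectral parameter makes the underlying Lie algebra simple over the field of rational functions of that parameter. Proposition 1 turns this simplicity into the absence of subsystems. We have applied the method to all six families of [4], and in the AKNS case to every order and every simple Lie algebra.

The WKI and Volterra couplings were completed in potential variables, and we do not know whether this can be avoided. For the super systems, irreducibility was proved only for the bosonic part. For single equations it was proved only under the hypotheses of Proposition 2.
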